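\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Partial desingularization in dimensions five and six}
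\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex algebraic variety of dimension at most six can be transformed, by admissible smooth blowings-up that preserve its normal crossings locus, to a variety whose singularities belong to an explicit finite list. The same is true in every dimension, with a list independent of the dimension, if only the normal crossings of order at most five are to be preserved. Belotto da Silva, Bierstone and Ronzon Lavie had obtained these statements for dimension at most four and for order at most three, respectively.

The main tool is a procedure that controls the limits of a weighted homogeneous singularity along its stratum, using only smooth equimultiple centres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This article concerns the singularities that remain on a variety when it is simplified by blowings-up that are not allowed to touch its normal crossings points. By a \emph{variety} we mean a reduced closed subscheme of a smooth complex algebraic variety.

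\begin{definition}
A variety $X$ is \emph{normal crossings of order $k$}, or $\nc(k)$, at a point if it is given there by $x_1\cdots x_k=0$ in analytic coordinates of a local embedding manifold. We write $X^{\nc}$ for the set of normal crossings points, and $X^{\nc(k)}$ for the set of those of order at most $k$. A morphism $X'\to X$ \emph{preserves} an open set if it is an isomorphism over it.
\end{definition}

\begin{definition}[{\cite{BBR}}]\label{def:adm}
A blowing-up is \emph{admissible} if its centre is smooth and has simple normal crossings (snc) with the exceptional divisor $E$, and the Hilbert--Samuel function of $X$ is locally constant on the centre. For a hypersurface, the last condition says that $X$ is equimultiple along the centre.
\end{definition}

Simple normal crossings can be preserved while all other singularities are removed \cite{BDMV}. Normal crossings cannot.

\begin{example}
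The surface $z^2=wx^2$ is $\nc(2)$ along the punctured $w$-axis, and a loop around the origin exchanges its two branches. Koll\'ar \cite{Ko} observed that this monodromy forces a point that is not normal crossings on every modification preserving $X^{\nc}$.
\end{example}

\begin{conjecture}[Belotto da Silva, Bierstone and Ronzon Lavie \cite{BBR}]\label{conj}
Every variety $X$ admits a finite sequence of admissible blowings-up $X'\to X$, preserving $X^{\nc}$, such that the singularities of $X'$ belong to an explicit finite list (depending only on $\dim X$).
\end{conjecture}

The conjecture was proved for surfaces in \cite{BM12}, for threefolds in \cite{BLM}, and for $\dim X\le4$ in \cite{BBR}. The last article also proves its analogue for $X^{\nc(3)}$ in any dimension. Our results are the following. The finite list $\cM$ is given in Definition \ref{def:list}.

\begin{theorem}\label{thm:A}
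Conjecture \ref{conj} holds for $\dim X\le 6$. More precisely, there is a finite sequence of admissible blowings-up $X'\to X$, preserving $X^{\nc}$, such that every germ of $X'$ is isomorphic to the germ at the origin of a model in $\cM$, times a smooth germ.
\end{theorem}

\begin{theorem}\label{thm:B}
For $X$ of any dimension, the same conclusion holds with $X^{\nc(5)}$ in place of $X^{\nc}$.
\end{theorem}

\begin{remark}
If \emph{weighted} blowings-up are allowed, partial desingularization is known in every dimension, by work of Belotto da Silva and Bierstone \cite{BB} and of W{\l}odarczyk \cite{W}; see also \cite{AT,BBB}. The outcome is a normal crossings orbifold, or a variety with finite quotients of normal crossings singularities. Using smooth centres only, \cite[Theorem 1.7]{BB} gives group-circulant normal form along the locus of maximal order, but does not describe the remaining points. It is pointed out in \cite[\S1.1]{BB} that the method of \cite{BBR} for those points already fails when $\dim X=5$.
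\end{remark}

\subsection{The list}\label{subsec:list}
Let $w=(w_1,\dots,w_s)$ be variables, which we call \emph{divisorial}. A \emph{form} is a finite sum
\[
\xi=\sum_\gamma c_\gamma w^\gamma ,
\]
where the $\gamma\in\IQ_{\ge0}^s$ are distinct modulo $\IZ^s$, and each $c_\gamma$ is either $1$ (a \emph{fixed} coefficient) or a variable of its own (a \emph{free} coefficient). A form is \emph{full} if it has no fixed term, and \emph{partial} otherwise. A single free variable is a \emph{trivial} form.

The \emph{branches} of $\xi$ are its Galois conjugates, taken up to constant factors. The \emph{norm} $\Nm\xi$ is their product; for the forms below it is a polynomial. A \emph{model} is a finite set of forms with disjoint sets of free variables. Its \emph{equation} $F$ is the product of their norms. For instance, $\nc(k)$ consists of $k$ trivial forms.

Given a monomial $W\neq1$ and $e\ge2$, put $v=W^{1/e}$ and
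\begin{align*}
C_{e,m}(W)&=x_0+x_1v+\dots+x_{m-1}v^{m-1}+v^m \qquad (1\le m<e),\\
C_{e,e}(W)&=x_0+x_1v+\dots+x_{e-1}v^{e-1}.
\end{align*}
The norm of $C_{e,e}(w)$ is the circulant singularity $\cp(e)$ of \cite{BBR}.

\begin{definition}\label{def:list}
The list $\cM$ consists of $\nc(k)$, $k\le7$, and of the following models. Trivial forms may be added to each of them. The total number of branches is at most six in (1), and at most five in (2)--(5).
\begin{enumerate}
\item Forms $C_{e_i,m_i}(w)$, all in the same single variable $w$.
\item One form $C_{5,m}(w_1^{q_1}\cdots w_s^{q_s})$, where $1\le q_i\le4$ and no nonempty subsum of the $q_i$ is divisible by $5$ (so that $s\le4$).
\item One of the forms
\[
C_{2,m}(w'W),\qquad T_0=y^{5/2}z+w'^{1/2},\qquad T_1=y^{5/2}+w'^{1/2},
\]
alone or together with one form $C_{e,m'}(w)$, $e=2,3$. Here $W$ is a product of at most two distinct further variables (possibly $W=1$), $y$ is a further divisorial variable, and $w'=w$ is allowed.
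\item One of the forms
\begin{gather*}
Q_0=z+x_1a+x_2b+x_3ab,\qquad Q_1=z+x_1a+x_2b+ab,\\
Q_2=z+xb+a,\qquad Q_3=z+xa+b,\qquad Q_4=z+a+b,
\end{gather*}
where $b=w_2^{1/2}$, and either $a=w_1^{1/2}$ (\emph{Klein case}) or $a=w_1^{1/2}w_2^{1/4}$ (\emph{cyclic case}). In the Klein case we identify $Q_2$ with $Q_3$ by symmetry.
\item One of the following forms in divisorial variables $w,y$:
\begin{gather*}
R_0=y^{1/4}z+y^{3/4}x+w^{1/2},\\
R_1=y^{1/4}z+y^{3/4}+w^{1/2},\qquad R_2=y^{1/4}+w^{1/2}.
\end{gather*}
\end{enumerate}
\end{definition}

The divisorial variables will be equations of exceptional components, so $\cM$ is a list of pairs. Some of its members define isomorphic hypersurfaces, and we do not claim that it is as short as possible.

\subsection{Approach}
As in \cite{BBR}, we treat the closures of the $\nc(k)$-loci in decreasing order of $k$. Once a singularity has been admitted, its neighbours can no longer be blown up, and the difficulty is to control their limits. In \cite{BBR} this is done chart by chart.

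Here we use instead that the neighbours are weighted homogeneous, for weights that are largest on the variables of the tangent cone (Section \ref{sec:models}). This property lets us rescale the coordinates along the boundary of a stratum by admissible blowings-up. The limit singularity is then determined by the monodromy of the branches (Section \ref{sec:boundary}).

Section \ref{sec:nc} applies this to normal crossings. The usual group-circulant forms of order five can have neighbours without suitable weights, so we replace them by the forms (2). Section \ref{sec:neigh} shows that limits of neighbours can be kept inside $\cM$. The theorems are proved in Section \ref{sec:alg}. We do not decide Conjecture \ref{conj} for $\dim X\ge7$; see \S\ref{subsec:concl}.

\section{Models and their neighbours}\label{sec:models}
Until \S\ref{subsec:general}, $X$ is a reduced hypersurface in a smooth complete variety $Z$, and $E$ is an snc divisor containing no component of $X$. We keep the same letters for transforms under blowing up; each new exceptional divisor is added to $E$. Local coordinates are analytic. Since $Z$ is complete, the closed analytic centres that we construct are algebraic.

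We say that $(X,E)$ \emph{has model} $\tau$ at $p$ if there are coordinates $(w,x,t)$ centred at $p$ such that $X=\{F(w,x)=0\}$, and the components of $E$ at $p$ are the $\{w_i=0\}$ and some of the $\{t_i=0\}$. The \emph{stratum} of the model is $\{w=x=0\}$. By Artin approximation \cite{Ar2}, the coordinates can be taken \'etale.

\subsection{Neighbours and rank}

\begin{lemma}\label{lem:neigh}
Let $\tau\in\cM$. At each point of $\{F=0\}$ near the origin (at each point, if all forms of $\tau$ are full), there is a model in $\cM$ whose branches are, up to units, the branches of $\tau$ that vanish there.
\end{lemma}

\begin{proof}
We treat the forms one at a time, changing only variables that occur in no other form. It is enough to consider $C_{e,e}(W)$, $T_0$, $Q_0$ and $R_0$ at arbitrary points, since the computation shows that all other forms occur at points of these. Where no divisorial variable of the form vanishes, its vanishing branches can be taken as new coordinates, and they give trivial forms.

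For $C_{e,e}(W)$ at a point where $W=0$, absorb the nonvanishing variables of $W$ into the $x_i$. Let $x_m$ be the first free variable that is nonzero at the point, if there is one. Factor $\sum x_iv^i$ as a unit times a monic polynomial of degree $m$ in $v$. The coefficients of the latter can replace $x_0,\dots,x_{m-1}$ as coordinates, so we get $C_{e,m}$.

At a zero of $T_0$ with $w'=0$, we get $C_{2,1}(w')$ if $y\ne0$. If $z\ne0$, we get $T_1$ by rescaling $y$.

Where exactly one of $w_1,w_2$ vanishes, $Q_0$ becomes $C_{4,4}$ or a pair of forms $C_{2,2}$ in that variable, and these have been treated. Suppose that $w_1=w_2=z=0$ at the point.
\begin{itemize}
\item If $x_1\ne0$, divide by $x_1+x_3b$. This gives $Q_2$ or, after rescaling $w_1$, $Q_4$.
\item If $x_1=0\ne x_2$, multiply by $1-(x_3/x_2)a$ and divide by the new coefficient of $b$. This gives $Q_3$.
\item If $x_1=x_2=0\ne x_3$, we get $Q_1$.
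\end{itemize}

At a zero of $R_0$ with $w=0\neq y$, we get at most two forms $C_{2,1}(w)$. Let $w=y=0$. If $z=0\ne x$, rescaling $y$ gives $R_1$. If $z\ne0$, put $\sigma=y^{1/2}$. By the implicit function theorem, $\sigma(z+x\sigma)^2-w$ is a unit times $\sigma-\varepsilon w$, for a unit $\varepsilon(w,z,x)$. Replacing $w$ by $\varepsilon w$ gives $R_2$.
\end{proof}

\begin{remark}
The same factorization shows that the three neighbours of order two of $\cp(4)$ listed in \cite{BBR} all have model $C_{4,2}(w)$.
\end{remark}

A model is \emph{full} if all its forms are full. The \emph{level} $\ell$ of a model is the largest number of branches that vanish together at points arbitrarily near the origin with $w_1\cdots w_s\ne0$. Its \emph{rank} is $(\ell,\rho_1,\rho_2,\rho_3,\rho_4)$, ordered lexicographically. Here $\rho_1,\rho_2,\rho_3$ are the numbers of branches, of free variables and of divisorial variables occurring in its partial forms, and $\rho_4$ is the codimension of its stratum.

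\begin{lemma}\label{lem:rank}
At a point $q$ near the origin and outside the stratum, the model given by Lemma \ref{lem:neigh} has smaller rank than $\tau$. If its level equals that of $\tau$, then the free variables of all full forms of $\tau$ vanish at $q$; moreover, $(\rho_1,\rho_2,\rho_3)$ then drops unless all variables of the partial forms vanish at $q$.
\end{lemma}

\begin{proof}
The level cannot increase. Suppose it is unchanged, and let $q'$ be a point near $q$, off the divisor, where $\ell$ branches vanish. Setting the free variables of the full forms to zero makes all their branches vanish and does not affect the others. By maximality of $\ell$, these branches already vanish at $q'$. Hence their free variables vanish at $q'$, and so at $q$. Full forms therefore give only full forms at $q$.

Next, the pair $(\rho_1,\rho_2)$ of a partial form does not increase, and it drops if the divisorial variables of the form vanish at $q$ while some free variable does not. This is visible in the preceding proof, except perhaps for a form with four branches at a point where just one of its two divisorial variables vanishes. There $\rho_1$ stays equal to $4$ only in two situations. The first is a pair of forms $C_{2,1}$, which does not arise from $Q_4,R_1,R_2$. The second is $C_{4,m}$, where $m\le 3,1,2,1$ for cyclic $Q_1,Q_2,Q_3,Q_4$, respectively. So $\rho_2$ does not increase.

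If a divisorial variable of a partial form is nonzero at $q$, then $\rho_3$ drops. In the remaining case some other divisorial variable is nonzero, and $\rho_4$ drops.
\end{proof}

\subsection{Weights}
The \emph{order} $\ord\xi$ of a form is the least total degree of its terms, where $w^\gamma$ has degree $\sum\gamma_i$. We give each variable a weight $\omega\in(0,1]$ in such a way that
\begin{equation}\label{eq:bal}
\text{every term of every form $\xi$ has weight $\ord\xi$.}
\end{equation}
We need this for the models of type (1) and for all models that are not full. The weights of the free variables are determined by \eqref{eq:bal} and the following choices.
\begin{enumerate}
\item $\omega(w)=1$.
\item $\omega(w_i)=\min\{1,\,5/(m\sum q_j)\}$. Note that $m\sum q_j\neq 5$ when $m<5$.
\item Each of $w,w'$ has weight $1$ if it occurs in a partial form, and $1/2$ otherwise. The variables of $W$ have weight $1/\deg W$ if $m=1$, and $1/4$ if $m=2$. The weight of $y$ is $1/10$ for $T_0$ and $1/5$ for $T_1$.
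\item $(\omega(w_1),\omega(w_2))$ is $(1/4,1)$ for $Q_3$, $(4/5,4/5)$ for cyclic $Q_1$, and $(1/2,1)$ for cyclic $Q_4$. It is $(1,1)$ for Klein $Q_1$, Klein $Q_4$ and cyclic $Q_2$.
\item $(\omega(w),\omega(y))$ is $(1,1/2)$, $(1,2/3)$, $(1/2,1)$ for $R_0,R_1,R_2$, respectively.
\end{enumerate}
Thus $F$ is weighted homogeneous, and its weight equals its order. Giving weight $0$ to $t$, we obtain a filtration of $\cO_Z$ along the stratum.

\begin{lemma}\label{lem:filt}
Two coordinate systems $(w,x,t)$ and $(w',x',t')$ for the same weighted model at a point, with each $w_i'/w_i$ a unit, define the same filtration. The initial forms of their branches agree, up to a permutation and to units on the stratum.
\end{lemma}

\begin{proof}
Adjoin to the local ring the smallest roots of the $w_i$ needed to write the model. The branches are irreducible in this ring. Indeed, they are weighted homogeneous polynomials, and each is either of degree one in a free variable with coprime coefficients, or a binomial with coprime exponents. So each branch $\xi'$ is a unit times a branch $\xi$, and has the same order.

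For the first filtration, therefore, $\xi'$ has weight $\ord\xi'$ and $w_i'$ has weight $\omega(w_i)$. Each term of a form is a linear combination of its branches. By \eqref{eq:bal}, each $x'$ then has weight at least $\omega(x')$. The lemma follows by symmetry.
\end{proof}

\subsection{Good points}
The norms of $C_{2,1}(w_1w_2)$ and of Klein $Q_1$ have tangent cone supported on $z^2=w_1w_2$. We will need to know that the term $z^2$ does not disappear in a limit, and the next definition records this.

The \emph{logarithmic order} of a hypersurface at $p$ is the order of the restriction of its equation to the intersection of the components of $E$ through $p$. Call a form \emph{critical} if it is $C_{2,m}(W)$ with $\deg W\ge2$, or Klein $Q_0$ or $Q_1$. Let $\xi$ be a critical form at $p$ with $d$ branches, and let $w_1,w_2$ be two of its divisorial variables. Then
\[
\Gamma_p=\{w_1=w_2=0,\ \ord\Nm\xi=d\}
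\]
is smooth. Inside $\{w_1=w_2=0\}$, it is given by the vanishing of $x_0$, or of $z,x_1,x_2$.

\begin{definition}\label{def:good}
A model in $\cM$ at $p$ is \emph{good} if the following holds for all such $\xi,w_1,w_2$. There are an irreducible closed subvariety $\Gamma\supset\Gamma_p$ of $Z$, and an analytic hypersurface $X_\Gamma\subset X$ in a neighbourhood of $\Gamma$, such that $X_\Gamma=\{\Nm\xi=0\}$ near $p$, and $X_\Gamma$ has order and logarithmic order $d$ at every point of $\Gamma$.

A point is \emph{good} if it has a good model. We always use a good model of least rank, and call this the rank of the point.
\end{definition}

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item A good model at $p$ remains good after an admissible blowing-up whose centre avoids $p$.
\item If the condition of Definition \ref{def:good} holds for $\xi,w_1,w_2$ at one point of $\Gamma_p$ near $p$, then it holds at all points of $\Gamma_p$ near $p$.
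\item The good points form a Zariski open subset of $X$. Those with a given model, with the $w_i$ defining given components of $E$, form a smooth locally closed subset.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orders of the local components of $X$ are upper semicontinuous, so $X_\Gamma$ is equimultiple along the centre. Let $g$ be its equation at a point of $\Gamma$ on the centre. There are vector fields $\theta_1,\dots,\theta_d$ tangent to $E$ such that $\theta_1\cdots\theta_dg$ is a unit. If $\epsilon$ defines the new exceptional divisor, each $\epsilon\theta_i$ lifts to a vector field tangent to the new $E$. By the Leibniz rule, $\theta_1\cdots\theta_dg$ lies in the ideal generated by the logarithmic derivatives of $\epsilon^{-d}g$ of order at most $d$. So the logarithmic order remains at most $d$. On the strict transform of $\Gamma$, the order is at least $d$ by semicontinuity.

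(2) The variety $\Gamma$ contains an open part of the connected manifold $\Gamma_p$, hence all of it. The hypersurface $\{\Nm\xi=0\}$ is irreducible at each point of $\Gamma_p$, so the set of points of $\Gamma_p$ where it lies in $X_\Gamma$ is open and closed. At such points the two hypersurfaces are equal, because both have order $d$.

(3) The critical forms at neighbours of $p$ come from critical forms at $p$. Now use \'etale coordinates, Lemmas \ref{lem:neigh} and \ref{lem:rank}, and (2).
\end{proof}

\section{The boundary of a stratum}\label{sec:boundary}
Let $K\subset X$ be closed, let $Y\subset X$ be closed and irreducible, and let $B\subset Y$ be closed and disjoint from $K$. Assume that $\Sigma=Y\setminus(K\cup B)$ is nonempty and consists of good points, and that we are in one of the following cases.
\begin{enumerate}
\item[(I)] Each point of $\Sigma$ has a full model with $k$ branches, all of whose exponents are less than $1$, and $Y=\{x=0\}$ there.
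\item[(II)] All points of $\Sigma$ have the same weighted model $\tau$, with the $w_i$ defining the same components of $E$, and $Y$ is its stratum. We write $k$ for the order of $\tau$.
\end{enumerate}
In case (I), we put $\tau=\nc(k)$, with all weights $1$ and no variables $w$. The divisorial variables of the local models are then counted among the coordinates $t$ on $Y$.

In Sections \ref{sec:boundary}--\ref{sec:neigh}, all blowings-up are admissible and have centres over $B$. We work in $Z\setminus K$. The letter $Y$ also denotes its strict transform, and $B$ the inverse image of $B$ in it. Note that $B$ is compact.

\subsection{Preparation}
We use two known results. Recall that a marked ideal $(\cI,d)$ has \emph{cosupport} $\{\ord\cI\ge d\}$, and is transformed by dividing its pull-back by the $d$th power of the exceptional ideal. The cosupport of a sum of marked ideals is the intersection of their cosupports, and this persists under transformation.

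\begin{theorem}\label{thm:known}
Consider a smooth variety with an snc divisor $E$. In both statements, the centres are smooth and snc with $E$.
\begin{enumerate}
\item \cite{BM08} The cosupport of a marked ideal $(\cI,d)$, $\cI\neq0$, can be made empty by finitely many blowings-up with centres in the successive cosupports. For $d=1$, this makes the pull-back of $\cI$ a monomial in exceptional components.
\item \textup{(\cite[Theorem 1.16]{BV}; see also \cite{BDMV}.)} An irreducible subvariety $Y\not\subset E$ can be made smooth and snc with $E$ by finitely many blowings-up, with centres in its strict transforms, which avoid the points where this already holds.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:prep}
We can arrange that $Y$ is smooth and snc with $E$, that $X$ has order $k$ along $Y$, and that $B$ is a divisor on $Y$ whose components $B_j$ are cut out by components of $E$.
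\end{lemma}

\begin{proof}
Start with $(\cJ,1)=(\cI_Y,1)$, and let $k'$ be the largest order of $X$ on its cosupport. If $k'>k$, apply Theorem \ref{thm:known}(1) to $(\cJ,1)+(\cI_X,k')$. The centres lie over $B$, and $X$ has order exactly $k'$ along them. Repeat with the transform of $(\cJ,1)$, whose cosupport contains $Y$. Eventually $X$ has order $k$ along $Y$.

From now on, every smooth centre in $Y$ that is snc with $E$ is admissible. Apply Theorem \ref{thm:known}(2) to $Y$, inside the intersection of the components of $E$ that contain it. Then principalize the ideal of $B$ on $Y$.
\end{proof}

We assume these properties from now on. At $p\in B$, let $u_1,\dots,u_r$ be the coordinates defining the components of $E$ that cut out $B$, and put $u=u_1\cdots u_r$. \emph{Meromorphic} will mean having poles only along $u=0$. Let $f$ be an equation of $X$, let $\cN$ be the conormal bundle of $Y$, and let $f_k\in\Sym^k\cN$ be the class of $f$. For a function $y$ vanishing on $Y$, we write $dy$ for its class in $\cN$.

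\subsection{Changing the conormal bundle}
A \emph{lattice} is a locally free subsheaf $\cL\subset\cN$ that equals $\cN$ off $B$, contains the $dw_i$, and satisfies $f_k\in\Sym^k\cL$. It is \emph{diagonal} if it is generated locally by monomial multiples of the elements of a basis of $\cN$. The next lemma plays the part of the cleaning algorithm of \cite{BM12,BBR}.

\begin{lemma}\label{lem:lattice}
Given a lattice $\cL$, there is a sequence of blowings-up, inducing $\pi\colon Y'\to Y$, after which the conormal bundle is $\pi^*\cL(D)$, for a divisor $D$ supported on $B$. If $\cL$ is diagonal, we can take $\pi$ to be an isomorphism.
\end{lemma}

\begin{proof}
A blowing-up with centre in $Y$ replaces $\cN$ by its pull-back, twisted by the exceptional divisor. We transform $\cL$ in the same way. After principalizing on $Y$ all ideals of minors of $\cL\to\cN$, we can assume that $\cL$ is diagonal.

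Suppose that $\cL\ne\cN$ along $B_j$. The saturation $\cV$ of the image of $\cL$ in $\cN|_{B_j}$ is a subbundle containing the $dw_i$. Blow up $B_j$ $k$ times. Near $Y$, each blowing-up multiplies all transverse coordinates by $u_j$, so afterwards $f\equiv f_k \pmod{u_j^k}$.

The last exceptional divisor is the projective completion of a twist of $\cN^*|_{B_j}$. Let $C$ be the projective subbundle on which $\cV$ vanishes. It is snc with $E$, since in each chart it is a coordinate subspace. Because $f_k\in\Sym^k\cL$, the order of $X$ along $C$ is at least $k$. The order is at most $k$ everywhere over $B$, so $C$ is admissible.

Blowing up $C$ does not change $Y$. It replaces $\cN$ by $\cN_1(B_j)$, where $\cN_1\subset\cN$ is the inverse image of $\cV$. The inclusion $\cL\subset\cN_1$ is diagonal, with smaller exponents. We conclude by induction.
\end{proof}

\subsection{Branches at the boundary}
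By Lemma \ref{lem:filt}, the filtration along $\Sigma$ is well defined and algebraic. The weighted initial form of $f$ factors into branches, which are algebraic over the function field of $Y$ and unramified off the components of $E$ not containing $Y$. In case (II) they are unramified on all of $\Sigma$.

Fix $p\in B$. Let $A$ be obtained from $\cO_{Y,p}$ by adjoining sufficiently divisible roots of the equations of those components, and let $G$ be the Galois group. The branches are defined over $A[1/u]$, by Abhyankar's lemma and because this ring is factorial. So the initial form of $f$ is a product of branches
\[
\xi=\sum_\gamma c_\gamma w^\gamma ,
\]
with the same exponents $\gamma$ as in $\tau$. The fixed coefficients are now units of $A[1/u]$, and the free coefficients are meromorphic homogeneous elements of the graded algebra.

We normalize each $\xi$ so that the sum of its terms of lowest degree is holomorphic and has no nonunit factor in $A$. By Gauss's lemma, the product of these sums is a unit times $f_k$. Since $f_k(p)\ne0$, none of them vanishes at $p$. The branch $\xi$ is now unique up to a unit of $A$. By averaging, we can choose the branches so that the Galois groups permute them up to roots of unity.

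Each free coefficient can be written uniquely as
\begin{equation}\label{eq:comp}
c=\sum_\mu \mu\,x_\mu ,
\end{equation}
where the $\mu\in A$ are monomials with exponents in $[0,1)$ and the $x_\mu$ are $G$-invariant. The number of terms is the size of the $G$-orbit of the form to which $c$ belongs. Take one branch of one form from each orbit, and lift the resulting $x_\mu$ to meromorphic functions on $Z$ of the same weights. Together with $w$, these are transverse coordinates along $\Sigma$ near $p$.

\begin{definition}
We say that $Y$ is \emph{adapted} if, at each $p\in B$, there are holomorphic transverse coordinates $(w,x)$, defining the filtration along $\Sigma$, in which each chosen free coefficient is $u_1^{\alpha_1}\cdots u_r^{\alpha_r}$ times an expression \eqref{eq:comp} in its own coordinates $x_\mu$. Here $\alpha\in\IQ^r$, and $\alpha=0$ if the coefficient has weight $1$.
\end{definition}

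\begin{lemma}\label{lem:adapt}
We can make $Y$ adapted. After further blowings-up with centres in $B$, we can make it adapted again without changing $Y$.
\end{lemma}

\begin{proof}
Let $M$ be a large and sufficiently divisible integer. Define $\cL$ locally as the sheaf with basis the $dw_i$ and the $u^{M(1-\omega(c))}dx_\mu$. It is the smallest sheaf containing the $dw_i$ whose extension to $A$ contains all $u^{M(1-\omega(c))}dc$.

A different local choice multiplies $dc$ by a unit, and adds a meromorphic combination of those $dw_i$ and $dc'$ that have larger weight. Since $B$ is compact, the local sheaves glue for large $M$. The $dc$ of weight $1$ are holomorphic, by our normalization, so $\cL\subset\cN$. The terms of lowest degree in the branches involve only $w$ and free coefficients of weight $1$, so $f_k\in\Sym^k\cL$. Finally, $\cL=\cN$ on $\Sigma$; in case (I), this is because the exponents there are less than $1$.

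Apply Lemma \ref{lem:lattice} to $\cL$. The linear parts of $w$ and of suitable monomial multiples of the $x_\mu$ now form a basis of $\cN$. Blowing up $B_j$ multiplies the nonlinear terms of these functions by positive powers of $u_j$. After enough such blowings-up, the functions are holomorphic coordinates. If $Y$ has not changed, it is adapted.

In any case, the $G$-conjugates of each old coefficient are now obtained, by an invertible matrix of characters, from monomial multiples of coordinates. This property persists under blowings-up with centres in $B$. It implies that the lattice $\cL$ formed anew on the current $Y$ is diagonal. We repeat the construction, this time without changing $Y$.
\end{proof}

\subsection{Scaling and normal form}
Assume that $Y$ is adapted, and fix $B_j$. For a coefficient $c$ of a branch, let $\beta(c)$ be the least exponent of $u_j$ in $c$. By our normalization,
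\begin{equation}\label{eq:norm}
\text{the minimum of $\beta$ over the terms of lowest degree of a branch is $0$.}
\end{equation}

A \emph{scaling} of $B_j$ consists of integers $N$, $n(w_i)$ and $n(c)$, for the free coefficients $c$, which are invariant under the monodromy near $B_j$. We put $n(c)=0$ for fixed $c$, and extend $n$ additively to monomials. We require the following.
\begin{enumerate}
\item[(S1)] If $y$ is one of the $w_i$ or a free coefficient, then $n(y)\le N$ and $|n(y)-N\omega(y)|\le C$.
\item[(S2)] For each term $c_\gamma w^\gamma$ of a branch $\xi$, the number
\[
\beta'(c_\gamma)=\beta(c_\gamma)+n(c_\gamma)+n(w^\gamma)-N\ord\xi
\]
is zero if $c_\gamma$ is fixed, and nonnegative if $c_\gamma$ is free.
\end{enumerate}
Here $C$ is a constant, and $N$ is taken large compared with $C$ and with the given data. For the coordinates $x_\mu$ of $c$, we put $n(x_\mu)=n(c)$.

\begin{lemma}\label{lem:scale}
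Given a scaling, there is a sequence of admissible blowings-up that leaves $Y$ unchanged and has the following effect near $Y$: each transverse coordinate $y$ is replaced by $u_j^{n(y)}y$, and $f$ is divided by $u_j^{Nk}$. In particular, $\beta$ is replaced by $\beta'$.
\end{lemma}

\begin{proof}
Let $\nu$ be the monomial valuation with $\nu(u_j)=1$ and $\nu(y)=n(y)$. Another adapted coordinate is a linear combination of coordinates with the same value of $n$, plus terms of larger weight. Since $N$ is large, $\nu$ does not depend on the coordinates.

Blow up the centres of $\nu$ successively. The $i$th centre is the intersection of the latest exceptional divisor (of $\{u_j=0\}$, for $i=1$) with the strict transforms of those $\{y=0\}$ for which $n(y)\ge i$. So the centres are globally defined, smooth and snc with $E$, and there are at most $N$ of them. They effect the stated substitution, and $\nu(f)$ is the sum of the generic orders of $X$ along them.

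By (S2), the initial form of $f$ has valuation at least $Nk$. By (S1), so do the terms of larger weight. Since $X$ has order at most $k$ everywhere over $B$, there are exactly $N$ centres, and $X$ has order $k$ at every point of each.
\end{proof}

In case (I), we always scale with $n=N$, which amounts to blowing up $B_j$ $N$ times. In that case the following lemma is a variant of the splitting theorem \cite[Theorem 1.1]{BB}; compare also \cite[\S3]{AT}.

\begin{lemma}\label{lem:rigid}
Suppose that every $B_j$ has been scaled. Then, at each $p\in B$, there are coordinates compatible with $E$ and $Y$ in which $X$ is defined by the initial form of $f$, with all fixed coefficients equal to $1$. In case (I), adaptedness is not needed at points where the branches are ramified only along $B$.
\end{lemma}

\begin{proof}
The fixed coefficients are now units. Divide each branch of a partial form by one of its fixed coefficients; this changes the $x_\mu$ by an invertible linear transformation. A second fixed coefficient occurs only in $T_1,Q_4,R_1,R_2$. It is then a $G$-invariant unit, and we absorb it into a divisorial variable that occurs in no other form.

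First suppose that the branches are ramified only along $B$. Over $A[1/u]$, take as coordinates $w$ and the free coefficients $c$ of one branch of each form. Up to a unit,
\[
f=F(w,c)+\sum_{\lambda>0}f^{(\lambda)},
\]
where $f^{(\lambda)}$ has weight $k+\lambda$. Because of the scalings, the coefficients of $f^{(\lambda)}$ lie in $u^{M\lambda}A$, where $M$ is as large as we wish. They are all holomorphic on one polydisc.

Let $\mathcal U$ be the group of formal transformations $F\mapsto e\cdot(F\circ\phi)$, where $e(0)=1$, and $\phi$ preserves each ideal $(w_i)$ and induces the identity on the graded algebra. Its Lie algebra is $\prod_{\lambda>0}\mathfrak u_\lambda$, where $\mathfrak u_\lambda$ is finite-dimensional and raises weights by $\lambda$. By Lemma \ref{lem:filt}, the restriction $f_q$ of $f$ to the transverse slice at a point $q$ over $\Sigma$ lies in $\mathcal U\cdot F$.

Let $\lambda$ be least such that $f^{(\lambda)}\ne0$. Write $f_q=\cdots\exp(\delta_2)\exp(\delta_1)F$, with the $\delta_i$ homogeneous of increasing weights. Successively, each $\delta_i$ of weight less than $\lambda$ annihilates $F$. Hence $f^{(\lambda)}_q\in\mathfrak u_\lambda F$. This vector space does not depend on $q$, so
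\[
f^{(\lambda)}=\delta F\qquad\text{for some }\delta\in u^{M\lambda}A\otimes\mathfrak u_\lambda .
\]
We average $\delta$ over $G$ and apply $\exp(-\delta)$. This removes $f^{(\lambda)}$ and preserves the divisibility of the other terms.

In the limit we get a $G$-invariant formal transformation from $f$ to $F$. The $c$ are holomorphic linear forms in $x$, and the $x$ are linear forms in $c$ with poles bounded independently of $M$. So the transformation has no poles in the coordinates $(w,x)$, and it descends to $Z$. By Artin's theorem \cite{Ar1}, it can be replaced by a convergent one.

There remains case (I) with ramification along other components $\{t_i=0\}$ of $E$. Let $t$ be the product of these $t_i$. The same argument, over $A[1/t]$, factors $f$ into formal series whose linear parts are the branches $\xi$. Choose linear coordinates $x=(z,x')$ such that the coefficient $\kappa_\xi$ of $z$ in each $\xi$ is a unit. The factors define roots $z=b_\xi(x')$ of $f$, with coefficients in $A[1/t]$.

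At the points over $\Sigma$, $f$ is a product of smooth holomorphic branches, so the coefficients of $b_\xi$ have no poles there. They therefore lie in $A$. The $b_\xi$ converge, being roots of the Weierstrass polynomial of $f$. Now $\kappa_\xi(z-b_\xi)$ has linear part $\xi$ and the same stabilizer in $G$. Its coefficients in the expansion \eqref{eq:comp} are the required coordinates.
\end{proof}

\section{Limits of normal crossings}\label{sec:nc}
Each component of the divisor cut on $Y$ by $E$ has a \emph{label}, namely the permutation of the branches given by a loop around it. The labels at a point commute. In case (I), blowing up an intersection of components creates a component labelled by the product of their labels.

The following device is classical for surfaces, where Abhyankar \cite{Ab} also showed that it has no analogue for order five.

\begin{lemma}\label{lem:sep}
Suppose that the components of an snc divisor carry labels that multiply in this way, and that the labels at each point generate a group of order at most three. Then the components with nontrivial labels can be made disjoint by blowing up intersections of two or more of them.
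\end{lemma}

\begin{proof}
Blow up, one at a time, the intersections of nontrivially labelled components whose labels have trivial product. This creates no nontrivial label, so the process ends. Now at most two nontrivially labelled components pass through any point, and if there are two, they have equal labels $g$ of order three. Blow up these intersections, which are disjoint. The new intersections have labels $(g,g^{-1})$; blow them up too.
\end{proof}

\begin{theorem}\label{thm:nc}
In case \textup{(I)}, assume one of the following.
\begin{enumerate}
\item $k=5$, or $k=6$ and $Y$ is a curve; and all points of $\Sigma$ have model $\nc(k)$.
\item $k\le4$; and, if $k=4$, no form $C_{2,2}(W)$ with $\deg W=3$ occurs on $\Sigma$.
\end{enumerate}
Then, after blowings-up over $B$, each point of $B$ has a good full model with $k$ branches, in which $Y=\{x=0\}$. In case \textup{(1)}, no form $C_{2,2}(W)$ with $\deg W=3$ appears.
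\end{theorem}

\begin{proof}
If $Y$ is adapted, Lemma \ref{lem:rigid} gives at each point the full model with exponents in $[0,1)$ determined by the labels. This is the product group-circulant normal form of \cite{BB}. If $Y$ is a curve, it is of type (1) in $\cM$, and we pass to Step 3. So let $k\le5$.

\smallskip\noindent\emph{Step 1. Labels other than $5$-cycles.}
Call a component of $E\cap Y$ \emph{old} if it does not lie in $B$. We cannot blow up an intersection of old components alone. The general points of such an intersection lie in $\Sigma$, so its labels are those of a model allowed by the hypothesis. In particular, at most one of them has order greater than two.

First apply Lemma \ref{lem:sep} to the $3$-primary parts of the labels. Next blow up the intersections of two components labelled by $4$-cycles; the new labels have order at most two. Finally, blow up the intersections of components, not all old, whose labels are involutions with trivial product. None of these operations creates a label of a kind treated earlier.

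Consider a point with no $5$-cycle label. The local group lies in $\IZ/6$, $\IZ/4$ or $(\IZ/2)^2$. Suppose first that no involution occurs twice. Then there are at most two nontrivial labels, of which at most one has order greater than two. The model is of type (1) or (3), or consists of $Q_0$ and possibly a trivial form. Every form $C_{2,2}(W)$ in it has $\deg W\le2$.

Suppose next that an involution $h$ occurs twice. All components with label $h$ are then old, so $k\le4$ and $h$ is a transposition. If $k\le3$, there is no other nontrivial label, and the model already occurs on $\Sigma$. If $k=4$, then $h$ occurs exactly twice. Two further nontrivial labels would be equal or have product $h$. Their components would then be old, which the hypothesis excludes. So there is at most one further label, and the model is of type (3).

Make $Y$ adapted again, by Lemma \ref{lem:adapt}.

\smallskip\noindent\emph{Step 2. Labels that are $5$-cycles.}
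Here $k=5$. Call a component \emph{ramified} if its label is a $5$-cycle. All further changes of $Y$ take place over these components, where the other labels are trivial. At a point on one of them, a branch is
\begin{equation}\label{eq:five}
x_0+\sum_\chi\mu_\chi x_\chi ,
\end{equation}
where $\chi$ runs over the nontrivial characters of $\IZ/5$. Under blowings-up with centres in $Y$, this expression persists, with the monomials $\mu_\chi$ pulled back.

The product of the ideals $(\mu_\chi^5,\mu_{\chi'}^5)$ is globally defined. Principalize it, so that the $\mu_\chi$ are totally ordered by divisibility at every point. The \emph{size} of a ramified component is its exponent in the smallest $\mu_\chi$. Sizes lie in $\frac15\IZ_{>0}$, and they add when we blow up an intersection of ramified components.

Among the ramified components of size less than $4$ that meet another ramified component, choose one of least size, say $B_0$, with label $g$. A ramified component meeting it has label $g^i$, $1\le i\le4$, along a given component of the intersection. Blow up that intersection, then the intersection of $B_0$ with the new component, and so on, $5-i$ times in all. The last label is trivial. In this way we separate $B_0$ from all other ramified components.

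The new ramified components have larger size than $B_0$, and components separated earlier stay separated. After finitely many repetitions, therefore, each ramified component of size less than $4$ meets no other. Finally, blow up the intersections of ramified components whose labels have trivial product.

Now define a monomial $v$ at each point. On a ramified component $\{u_j=0\}$ of size less than $4$, put $v=u_j^{1/5}$. Elsewhere, let $v$ be the smallest $\mu_\chi$ with its exponents reduced modulo $1$. In either case, each $\mu_\chi$ is an $\cO_Y$-multiple of the corresponding power $v^i$, $1\le i\le4$. In the second case this holds because the exponents of $v^i$ are less than $4$. So \eqref{eq:five} equals $\sum_{i=0}^4v^ix_i'$, where the $x_i'$ are monomial multiples of the coordinates.

The $dx_i'$ generate a diagonal lattice. It is globally defined: another choice of \eqref{eq:five} is a conjugate times a unit of the algebra generated by the $\mu_\chi$, and this algebra lies in the algebra generated by $v$. Where $v$ is a unit, the lattice is just the span of the five branches. Apply Lemma \ref{lem:lattice} to it. The initial form of $f$ becomes $\nc(5)$ or the norm of $C_{5,5}(v^5)$. The latter is of type (2), because no set of nontrivial labels has trivial product.

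Lemma \ref{lem:rigid} now gives a full model in $\cM$ at every point of $B$.

\smallskip\noindent\emph{Step 3. Goodness.}
Blow up each $B_j$ once more. This does not change the models, which are homogeneous in $x$. Each component of $E$ that cuts out $B$ now lies over the previous $B$. (This is the distinguished divisor of \cite{BBR}.)

Consider a critical form with $d$ branches at $p\in B$, and two of its variables. If both define old components, the condition of Definition \ref{def:good} holds at nearby points of $\Sigma$, and hence at $p$, by Lemma \ref{lem:good}(2).

Otherwise, let $\Gamma$ be the Zariski closure of $\Gamma_p$. It maps into the previous $B$, and in fact into a connected component $P$ of the intersection of the two corresponding components. Either the two labels generate a transitive Klein group on four branches, or one of them is a transposition. In both cases, the $d$ branches form an orbit of the local group at every point of $P$. So they define a hypersurface near $P$. It is locally the norm of a full form, and so has order and logarithmic order $d$ along $P$. By the proof of Lemma \ref{lem:good}(1), its strict transform serves as $X_\Gamma$.
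\end{proof}

\section{Limits of neighbours}\label{sec:neigh}
We turn to case (II). Let $h_j$ be the label of $B_j$, and let $g_i$ be the permutation of the branches given by a loop around $\{w_i=0\}$. A scaling replaces $h_j$ by $h_j\prod_ig_i^{n(w_i)}$. Up to powers of $g=\prod_i g_i$, labels multiply as in Section \ref{sec:nc}, and restoring adaptedness does not change them.

\begin{theorem}\label{thm:neigh}
In case \textup{(II)}, assume one of the following.
\begin{enumerate}
\item $\tau$ is of type \textup{(1)} in $\cM$, and all labels (after any blowings-up over $B$) are powers of $g$.
\item $\tau$ is not full and has at most five branches.
\end{enumerate}
Then, after blowings-up over $B$, every point of $B$ is good, and all points of $X\setminus Y$ near $B$ have smaller rank than $\tau$. In case \textup{(1)}, the model at every point of $B$ is $\tau$.
\end{theorem}

\subsection{A single form}
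Assume that $Y$ is adapted. A choice of $N$ and $n$ satisfying (S1) \emph{untwists} a form along $B_j$ if $\beta'=0$ on all its terms.

\begin{lemma}\label{lem:untwist}
Let $\xi$ be a nontrivial form of $\tau$ whose set of branches is preserved by $h_j$. Then $\xi$ can be untwisted for all large $N$ in an arithmetic progression.

For $\tau$ of type \textup{(1)} or \textup{(3)}, we can take $n=N$ on those of $w,w'$ that have weight $1$. The condition on $N$ is then a congruence modulo $e$ if $\xi$ is $C_{e,m}$ of a single variable of weight $1$, and a congruence modulo $5$ if $\xi=T_1$. Otherwise there is no condition.
\end{lemma}

\begin{proof}
The $g_i$ generate an abelian group that is transitive on the $e$ branches of $\xi$. Since $h_j$ commutes with this group, it acts on these branches as one of its elements. With \eqref{eq:norm}, it follows that $e\beta\in\IZ$ for every term.

It is enough to choose $N$ and the $n(w_i)$ so that $\beta'=0$ on the fixed terms, and the new label fixes the branches of $\xi$. Indeed, all $\beta'$ are then congruent modulo $\IZ$. They are integers, since one of them is; for a full form, use the term with $\gamma=0$. We choose the $n(c)$ to make them zero. For a coefficient of weight $1$, this gives $n(c)=N-\beta(c)\le N$, as (S1) requires.

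Unless stated otherwise, we take $n=N$ on the divisorial variables of weight $1$. By \eqref{eq:norm}, a fixed term that is the only term of lowest degree then has $\beta'=0$.

If $\ord\xi=1$, the term with $\gamma=0$ has $\beta=0$. This follows from \eqref{eq:norm}, except for $C_{2,1}(w_1w_2)$ and Klein $Q_1$. For these two forms we have $Y\subset\Gamma$, and it follows because $X_\Gamma$ has logarithmic order $d$ along $B_j$.

\smallskip\noindent(a) Suppose that $\xi$ is $C_{e,m}$ of a single variable of weight $1$, or $C_{5,m}(W)$ with $m\deg W<5$, or cyclic $Q_2$. All its divisorial variables have weight $1$, and $g$ acts on its branches as an $e$-cycle. Choose $N$ modulo $e$ so that $h_jg^N$ fixes them.

\smallskip\noindent(b) Suppose that $\xi$ is any other full form, or $T_0$, or $R_0$. It has a divisorial variable of weight less than $1$ that occurs in no other form, and whose $g_i$ acts as an $e$-cycle. Choose its value of $n$ in the appropriate class modulo $e$. For $Q_3$, we can likewise choose the classes of both $n(w_1)$ and $n(w_2)=N$.

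\smallskip\noindent(c) In each case below, one term already has $\beta'=0$. There is one other fixed term, whose exponent we denote $\beta$. The condition $\beta'=0$ for it is as follows.
\[
\begin{array}{ll}
C_{2,1}(w'W),\ W\ne1: & n(W)=N-2\beta,\\
C_{5,m}(W),\ m\deg W>5:\quad & m\,n(W)=5N-5\beta,\\
T_1: & 5n(y)=N-2\beta,\\
\text{cyclic }Q_1: & 2n(w_1)+3n(w_2)=4N-4\beta,\\
\text{cyclic }Q_4: & 2n(w_1)=N-4\beta,\\
R_1: & 3n(y)=2N-4\beta,\\
R_2: & 2n(w)=N-4\beta.
\end{array}
\]
Each equation has solutions satisfying (S1), for $N$ in an arithmetic progression. For the second, give all variables the same value of $n$, and use that $5\nmid m\deg W$. The first is solvable for every large $N$; if $\deg W=1$, then $\beta\ge0$ by \eqref{eq:norm}, so that $n(W)\le N$.

The new label fixes the ratio of the two terms. This ratio transforms by a faithful character of the cyclic group of order $e$, so the new label fixes the branches.

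\smallskip\noindent(d) For Klein $Q_1$, take $n(w_1)=N$ and $n(w_2)=N-2\beta$, where $\beta\ge0$ belongs to the term $ab$. For Klein $Q_4$, take $n(w_i)=N-2\beta_i$, where $\beta_1,\beta_2\ge0$ belong to $a,b$. The new label fixes the ratio $ab/z$ or $a/b$, respectively, so it acts as $1$ or $g_1g_2$. Changing the parity of $N$ exchanges these possibilities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neigh}}
In case (1), take $n(w)=N$ with $h_jg^N=1$. This untwists all forms, and Lemmas \ref{lem:scale}, \ref{lem:rigid} and \ref{lem:rank} give the result.

In case (2), we will untwist all forms along all $B_j$, except along certain pairwise disjoint components, which we call \emph{twisted}. At the other points of $B$ we get the model $\tau$. At points off the twisted divisors, the rank inequality follows from Lemma \ref{lem:rank}, applied to $\tau$.

It therefore remains to find the model along a twisted component $\{u_j=0\}$, and to examine the points $q\notin Y$ with $u_j=0$. The level at $q$ is at most that of $\tau$, and we can assume that the two are equal. The free variables of all full forms then vanish at $q$. No new critical form will appear, so goodness follows from Lemma \ref{lem:good}(2).

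\smallskip\noindent\emph{One nontrivial form.}
This form $\xi$ is partial, and there are at most three trivial forms. The labels at a point act on the trivial forms through an abelian subgroup of $S_3$. By Lemmas \ref{lem:sep} and \ref{lem:adapt}, we can assume that the components acting nontrivially on them are disjoint.

Untwist $\xi$ along every $B_j$, and take $n=N$ on the trivial forms. Along a twisted component, $e=2$ or $3$ trivial forms combine to give $C_{e,e}(u_j)$. Since there are at most five branches, the model is of type (3). At $q$, some variable of $\xi$ is nonzero, so $(\rho_1,\rho_2,\rho_3)$ is smaller than for $\tau$.

\smallskip\noindent\emph{Two nontrivial forms.}
Now $\tau$ is of type (3), with at most one trivial form. By Lemma \ref{lem:untwist} and the Chinese remainder theorem, we can untwist both forms along every $B_j$, unless they are
\[
C_{2,m'}(w),\qquad C_{2,1}(w'),\qquad\text{with }\omega(w)=\omega(w')=1.
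\]
In this remaining case, $g$ exchanges the two branches of each form. The labels at a point, together with $g$, generate an abelian group of permutations of these four branches, so of order at most four. Apply Lemma \ref{lem:sep} to the labels modulo $g$, and restore adaptedness. Where $h_j\in\{1,g\}$, untwist both forms. The other components are disjoint, and are of two kinds.

Suppose that $h_j$ preserves each form. It then acts trivially on exactly one of them, so the monodromy near $B_j$ cannot exchange them. Take $n(w)=n(w')=N$, and untwist $C_{2,m'}(w)$. The free coefficient of the other form has $\beta'\in\frac12+\IZ$. Its weight is less than $1$, so we can make $\beta'=5/2$. The model consists of $C_{2,m'}(w)$ and $T_0$, with $y=u_j$.

If $w'$ or $z$ is nonzero at $q$, then $T_0$ disappears or becomes $T_1$, and $(\rho_1,\rho_2)$ drops. Otherwise, some variable of $C_{2,m'}(w)$ is nonzero at $q$. This form cannot be full, since then $w=w'$ and all its variables would vanish. So it is $C_{2,1}(w)$, and $\rho_1$ drops.

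Suppose finally that $h_j$ exchanges the forms. Then $w=w'$ and $m'=1$. The free coefficient is a monomial times $z+u_j^{1/2}x$, and $4\beta\in\IZ$ because $h_j^2\in\{1,g\}$. Take $n(w)=N$. Since $\beta'=\beta+n(c)-N/2$, we can make $\beta'=0$ or $1/4$. We get
\[
z+u_j^{1/2}x+w^{1/2}\qquad\text{or}\qquad u_j^{1/4}z+u_j^{3/4}x+w^{1/2},
\]
that is, Klein $Q_3$ or $R_0$. If $w\ne0$ at $q$, then $\rho_1\le2$. If $w=0$, then $(z,x)\ne0$ and $\rho_2\le1$. In both cases $(\rho_1,\rho_2)<(4,2)$, as required. \qed

\section{The algorithm}\label{sec:alg}
We first prove the following statement for pairs.

\begin{theorem}\label{thm:pair}
Let $X\subset Z$ and $E$ be as in Section \ref{sec:models}. There is a finite sequence of admissible blowings-up, preserving $X^{\nc(5)}\setminus E$, after which $(X,E)$ has a model in $\cM$ at every point of $X$. If $\dim X\le6$, the sequence can be chosen to preserve $X^{\nc}\setminus E$.
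\end{theorem}

Let $S_k$ be the closure of the set of $\nc(k)$ points of $X\setminus E$. A good point lies in $S_k$ if and only if its level is at least $k$. We will enlarge a closed set $K$ of good points until $K=X$. All centres avoid the current $K$, so its points stay good, by Lemma \ref{lem:good}(1).

\subsection{Adding the neighbours of $K$}\label{subsec:step}
Call a model \emph{adjacent} to $K$ if good points outside $K$ with that model accumulate at $K$. We will use one of the following two classes of models:
\begin{itemize}
\item all models other than the $\nc(k)$;
\item the models of a given level $k$ that are not full, when no model of higher level is adjacent to $K$.
\end{itemize}
By Lemmas \ref{lem:neigh} and \ref{lem:rank}, a point near $K$ and outside $K$ that is a limit of points in the class is itself in the class.

Choose an adjacent model $\tau$ of largest rank in the class. Let $\Sigma$ be a connected component of its locus outside $K$ whose closure $Y$ meets $K$. All points near $K$ are good. By Lemma \ref{lem:rank} and maximality of the rank, every point of $Y\setminus K$ near $K$ lies in $\Sigma$. Hence $B=Y\setminus(K\cup\Sigma)$ is closed in $Z$, and we are in case (II).

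If Theorem \ref{thm:neigh} applies, we use it and add $Y$ to $K$. The centres lie over $E$, so no point that has to be preserved is modified. All points near $\Sigma\cup B$ and outside $Y$ have smaller rank than $\tau$. So the number of components $\Sigma$ of the largest rank decreases. After finitely many steps, no model of the class is adjacent to $K$.

\subsection{Normal crossings of order six and seven}\label{subsec:six}
For the first assertion of Theorem \ref{thm:pair}, put $K=\emptyset$ and skip this subsection. Now let $\dim X\le6$. Start with $K$ equal to the finite set $S_6$ if $\dim X\le5$, and to the finite set $S_7$ if $\dim X=6$. In the first case there is nothing more to do here.

Let $\dim X=6$. Apply Theorem \ref{thm:nc} to each curve $Y$ in $S_6$, taking for $\Sigma$ its set of points with model $\nc(6)$, and add $Y$ to $K$. The points of $K$ now have normal crossings models or models of type (1). In the latter, by Step 3, $\{w=0\}$ is the exceptional divisor $D$ of the blowing-up of a point $p_0$ with a full model of type (1).

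Apply \S\ref{subsec:step} to the class of all models other than the $\nc(k)$. We claim that Theorem \ref{thm:neigh}(1) applies at each step. By induction, $\tau$ is of type (1), and its stratum $Y$ lies in one of these divisors $D$ and in no other component of $E$. A general point of $Y$ therefore lies in the $w$-chart of the blowing-up of $p_0$, and has not been modified since. By Lemma \ref{lem:neigh}, the branches of $\tau$ there are pull-backs of branches at $p_0$. These are defined around the whole fibre over $p_0$, and every loop permutes them by a power of $g$. This proves the claim.

At the end, $K\supset S_6$, and the only models adjacent to $K$ are $\nc(k)$, $k\le5$.

\subsection{Proof of Theorem \ref{thm:pair}}
For $k=5,4,\dots,1$, assume that no model of level greater than $k$ is adjacent to $K$, and that $K\supset S_{k+1}$ if $k<5$. All adjacent models have at most five branches, and this will remain true.

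First apply \S\ref{subsec:step} to the models of level $k$ that are not full, using Theorem \ref{thm:neigh}(2). For $k=5$ there are none. Afterwards, every point of $S_k\setminus K$ near $K$ has a good full model with $k$ branches, and $S_k=\{x=0\}$ there.

These models satisfy the hypotheses of Theorem \ref{thm:nc}. For $k=5$ they are $\nc(5)$. For $k\le4$, all full models in $\cM$ with $k$ branches have exponents less than $1$. For $k=4$, no form $C_{2,m}(W)$ with $\deg W=3$ has yet been created, since neither Theorem \ref{thm:nc}(1) nor Theorem \ref{thm:neigh} creates one.

For each irreducible component $Y$ of $S_k$, let $\Sigma$ be the open set of good points of $Y\setminus K$ with such models. Then $B=Y\setminus(K\cup\Sigma)$ is closed. It contains no point that has to be preserved: such a point of $Y$ is either $\nc(k)$ and lies in $\Sigma\cup K$, or has larger order and lies in $K$.

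Apply Theorem \ref{thm:nc}, and add $Y$ to $K$. Near the added points we have $S_k=Y$, so the other components of $S_k$ can be treated in the same way. Then $K\supset S_k$, and the assumption holds for $k-1$. At the end, $K=S_1=X$. \qed

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{subsec:general}
Taking the closure of $X$ in a smooth completion of its ambient variety, we can assume that the latter is complete. If $X$ is a divisor, we are done.

In general, as explained in \cite[\S1.2]{BBR}, the algorithm of \cite{BM97} removes the points of embedding codimension greater than one, by admissible blowings-up that preserve $X^{\nc}$. Then $X$ is locally a hypersurface $\{f=0\}$ in a submanifold $Z$. Where $X$ has order at most $k'$, its locus of order $k'$ is the cosupport of the local marked ideals $(\cI_Z,1)+(f,k')$. These are equivalent on overlaps, so Theorem \ref{thm:known}(1) still applies to them, by its functoriality \cite{BM08}.

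Argue as in the first paragraph of the proof of Lemma \ref{lem:prep}, with each existing component of $E$ in place of $Y$, and with $k'$ decreasing to $1$. This separates $X$ from those components. The components created in the process are transverse to the local $Z$, because the centres lie in $Z$.

The constructions of Sections \ref{sec:boundary}--\ref{sec:neigh} use $Z$ only locally. At a singular point of $X$, any two such local embeddings are isomorphic, compatibly with $E$. When $k\ge2$, the bundle $\cN$ and the graded pieces of weight at most $1$ can be computed on $X$. The centres, which are subspaces of $X$, therefore do not depend on the local embedding.

So we can run the algorithm for $k\ge2$. At level $1$, we apply \S\ref{subsec:step} only to the models of order at least two; this condition passes to limits. After that, the singular points of $X$ outside $K$ form a closed set disjoint from $K$. None of them lies over the set to be preserved, since $K\supset S_2$. We remove them by ordinary resolution of singularities \cite{BM97}. \qed

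\subsection{Concluding remark}\label{subsec:concl}
The arguments of Section \ref{sec:boundary} do not use any bound on the number of branches. The restriction to five comes from the need for weights satisfying \eqref{eq:bal}. For example, the product group-circulant singularity
\[
(z_1^2-w_1x_1^2)(z_2^2-w_2x_2^2)(z_3^2-w_1w_2x_3^2),
\]
of order six and dimension seven, has the neighbour
\[
(z_1^2-w_1)(z_2^2-w_2)(z_3^2-w_1w_2x_3^2).
\]
Here \eqref{eq:bal} forces $\omega(w_1)=\omega(w_2)=1$, and hence $\omega(x_3)=0$. The limits of this neighbour are not controlled by Lemma \ref{lem:scale}. Thus the present method does not extend as it stands to $X^{\nc(6)}$ or to dimension seven, and we make no claim that the bounds in Theorems \ref{thm:A} and \ref{thm:B} are optimal.

\begin{thebibliography}{BDMV}

\bibitem[Ab]{Ab} S.~Abhyankar, \emph{Simultaneous resolution for algebraic surfaces}, Amer. J. Math. \textbf{78} (1956), 761--790.

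\bibitem[AT]{AT} D.~Abramovich and M.~Temkin, \emph{Partial desingularization up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

\bibitem[Ar1]{Ar1} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[Ar2]{Ar2} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BBB]{BBB} A.~Belotto da Silva, F.~Bernard and E.~Bierstone, \emph{Formal splitting and stack-theoretic normal crossings desingularization}, arXiv:2603.19365.

\bibitem[BB]{BB} A.~Belotto da Silva and E.~Bierstone, \emph{Group-circulant singularities and partial desingularization preserving normal crossings}, arXiv:2602.09114.

\bibitem[BBR]{BBR} A.~Belotto da Silva, E.~Bierstone and R.~Ronzon Lavie, \emph{Partial desingularization}, arXiv:2211.15713.

\bibitem[BDMV]{BDMV} E.~Bierstone, S.~Da Silva, P.~D. Milman and F.~Vera Pacheco, \emph{Desingularization by blowings-up avoiding simple normal crossings}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4099--4111.

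\bibitem[BLM]{BLM} E.~Bierstone, P.~Lairez and P.~D. Milman, \emph{Resolution except for minimal singularities II. The case of four variables}, Adv. Math. \textbf{231} (2012), 3003--3021.

\bibitem[BM97]{BM97} E.~Bierstone and P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BM08]{BM08} E.~Bierstone and P.~D. Milman, \emph{Functoriality in resolution of singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 609--639.

\bibitem[BM12]{BM12} E.~Bierstone and P.~D. Milman, \emph{Resolution except for minimal singularities I}, Adv. Math. \textbf{231} (2012), 3022--3053.

\bibitem[BV]{BV} E.~Bierstone and F.~Vera Pacheco, \emph{Desingularization preserving stable simple normal crossings}, Israel J. Math. \textbf{206} (2015), 233--280; arXiv:1311.7156.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Semi log resolution}, arXiv:0812.3592.

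\bibitem[W]{W} J.~W{\l}odarczyk, \emph{Resolution except for the normal-crossing locus and Galois actions}, arXiv:2602.14266.

\end{thebibliography}
\end{document}
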